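\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\vect}{\mathrm{Vec}}
\newcommand{\ot}{\otimes}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{2-Traces, Natural Cyclic Structures, and Excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric $2$-trace $F$ on a monoidal category turns algebras into cyclic modules. For additive $F$ in characteristic zero we strengthen this theorem in two ways. We prove its converse: every natural cyclic structure on $F(A^{\ot\bullet+1})$ comes from a unique symmetric $2$-trace. We then prove that the periodic theory with coefficients in $F$ satisfies Cuntz--Quillen excision and vanishes on nilpotent algebras, with explicit degree bounds. The category need not be braided, rigid or abelian, and neither $F$ nor the tensor product need be exact. As applications we obtain excision in periodic Hopf cyclic (co)homology for extensions that split as (co)modules, and in Shapiro's derived theory for all extensions of module algebras.
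\end{abstract}

\maketitle

\section{Introduction}

Hopf cyclic cohomology comes in several types, according to whether a Hopf algebra acts or coacts, and whether it does so on an algebra or on a coalgebra \cite{HKRS}. Hassanzadeh, Khalkhali and Shapiro \cite{HKS} gave these types a common source. Their main result says that if $F$ is a symmetric $2$-trace on a monoidal category $\Cc$ and $A$ is an algebra in $\Cc$, then $F(A^{\ot\bullet+1})$ is a cyclic module. The construction also appears in Kaledin's work on trace functors \cite{Ka}, and the notion of trace is close to the shadows of \cite{PS}. One obtains groups $HC(A,F)$ and $HP(A,F)$, and two questions arise. Are there more general coefficients than traces? Is $HP(-,F)$ a homology theory, in the sense that it turns extensions into exact sequences?

We answer both questions for additive $F$ over a field of characteristic zero. All the Hopf cyclic coefficients of \cite{HKS,HKRS} are additive. Theorem \ref{converse} shows that symmetric $2$-trace structures on $F$ are \emph{in bijection} with the families of cyclic operators on $F(A^{\ot\bullet+1})$ that are natural in the not necessarily unital algebra $A$. (Coefficients adapted to one particular algebra, as in \cite{HKR}, are a different matter.)

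Our principal result is Theorem \ref{main}. For every such $F$ and every ideal $I$ of an algebra $A$ in $\Cc$, it provides a six-term exact sequence
$$\cdots\to HP_n(I,F)\to HP_n(A,F)\to HP_n(A\hq I,F)\to HP_{n-1}(I,F)\to\cdots,$$
where $A\hq I$ is the two-term dg algebra $I\to A$. One may replace $A\hq I$ by the ordinary quotient whenever the extension is \emph{$F$-pure}. This is so if it splits in $\Cc$, and also if $F$ and $\ot$ are exact. In the pure case the $n$th power of the periodicity operator, from degree $3n$ to degree $n$, annihilates the obstruction to excision in cyclic homology. The theorem also shows that $HP(I,F)=0$ for nilpotent $I$. Examples show that none of purity, additivity and characteristic zero can be omitted.

For ordinary algebras, excision is due to Wodzicki \cite{Wo} in the H-unital case and to Cuntz and Quillen \cite{CQ} for the periodic theory in general. Degree estimates were obtained by Puschnigg \cite{Pu} and Meyer \cite{Me}, and nilpotent invariance is due to Goodwillie \cite{Go}. Corti\~nas and Valqui \cite{CV} extended excision to split extensions in $\mathbb{Q}$-linear categories with a \emph{symmetric}, right exact tensor product, the cyclic operator being given by the symmetry. Voigt \cite{Vo} proved it for his equivariant theory for quantum groups, which is different from the Hopf cyclic one. Land and Tamme \cite{LT} proved it for all truncating invariants of rings. None of these results treats coefficients in a $2$-trace.

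With coefficients, Morita invariance is studied in \cite{Ka,Sh}, and \cite{Ka} proves a localization theorem for one family of non-additive traces. The closest work to ours is that of Kaygun and Khalkhali \cite{KK}. They proved Wodzicki-type theorems for module coalgebras and comodule algebras, and conjectured that H-(co)unitality is unnecessary in the periodic theory. Corollary \ref{hopf} establishes this in characteristic zero for all sequences that split as (co)modules, in particular under the projectivity assumptions of \cite[Section 4]{KK}. Example \ref{nonpure} shows that it is false for arbitrary sequences. For the derived theory of \cite{Sh}, on the other hand, no condition on the extension is needed (Corollary \ref{derived}).

\subsection{Motivation}

The proof of Cuntz and Quillen uses the powers of an ideal. These are images of morphisms, so they need not exist in $\Cc$, and if they do exist $F$ need not respect them. The objects that every additive trace does respect are direct summands of tensor products. We therefore look for an argument that uses nothing else.

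To see what it should be, let $A=I\oplus Q$ have zero multiplication. A cyclic word in $I$ and $Q$ with at least one letter $Q$ can be cut in front of each $Q$. This identifies the quotient of the Connes complex of $A$ by that of $I$ with the Connes complex of the graded algebra $\bigoplus_{p\geq0}Q\ot I^{\ot p}$, where $I$ has degree $1$. That algebra differs from $Q$ only in positive degrees, and Goodwillie's theorem suggests that the periodic theory cannot see the difference.

The strategy of replacing the quotient by a connective algebra for which excision holds, and then applying Goodwillie's theorem, is that of Land and Tamme \cite{LT}. Our algebra $D(A,I)$ is modeled on their construction and on Drinfeld's quotient \cite{Dr}. Their proof uses localizations of module categories, on which an arbitrary $F$ is not defined. We carry out both steps by explicit contractions in $\Cc$.

\section{Preliminaries}

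This section fixes the conventions and transfers some standard facts to our setting. Throughout, $k$ is a field of characteristic zero and $\Cc$ is an additive monoidal category whose tensor product is additive in each variable. We suppress associators. The target category $\Tc$ is $\vect$ or its opposite $\vect_{op}$. In both cases it is abelian, with exact sums and products. \emph{Algebras and their homomorphisms are not assumed unital}, and $A^+=1\oplus A$. A dg algebra is an algebra in the category of non-negatively graded chain complexes in $\Cc$.

\subsection{Symmetric 2-traces}

\begin{definition}[\cite{HKS}]
A symmetric $2$-trace is a functor $F:\Cc\to\Tc$ with natural isomorphisms $\iota_{X,Y}:F(X\ot Y)\to F(Y\ot X)$ such that
\begin{equation}\label{trace}
\iota_{X,Y\ot Z}=\iota_{Z\ot X,Y}\,\iota_{X\ot Y,Z},\qquad \iota_{1,X}=\Id.
\end{equation}
\end{definition}

Taking $X=1$ gives $\iota_{Z,Y}\iota_{Y,Z}=\Id$. Unless stated otherwise, \emph{$F$ is additive}.

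For an algebra $A$ put $C_n(A)=F(A^{\ot n+1})$, with the factors numbered from $0$ to $n$. For $0\leq i<n$ let $\delta_i$ multiply the factors $i$ and $i+1$. Set
\begin{equation}\label{tau}
\tau_n=\iota_{A^{\ot n},A}
\end{equation}
and $\delta_n=\delta_0\tau_n$. By \cite[Proposition 3.4]{HKS} we have $\delta_i\delta_j=\delta_{j-1}\delta_i$ for $i<j$, and
\begin{equation}\label{cyc}
\delta_i\tau_n=\tau_{n-1}\delta_{i-1}\quad(1\leq i\leq n),\qquad \tau_n^{n+1}=\Id.
\end{equation}
The unit is used there only for the degeneracies, and the target category is arbitrary. Applying $F$ degreewise and inserting the Koszul sign in $\iota$ gives a symmetric $2$-trace from complexes in $\Cc$ to complexes in $\Tc$. Hence the same relations hold for a dg algebra $R$, each $C_n(R)$ now being a complex. We call its grading the internal degree.

\subsection{Cyclic complexes}

On $C_n(R)$ let
$$t=(-1)^n\tau_n,\qquad N=\sum_{i=0}^nt^i,\qquad b'=\sum_{i=0}^{n-1}(-1)^i\delta_i,\qquad b=b'+(-1)^n\delta_n.$$
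The relations above imply $(1-t)b'=b(1-t)$ and $b'N=Nb$. As in \cite[Section 2.1]{Lo}, form the first quadrant bicomplex whose columns are alternately $(C,b)$ and $(C,-b')$, with horizontal maps $1-t$ and $N$. Its total complex, including the internal differential, is denoted by $CC(R)$. It is a finite direct sum in each degree, and its homology is $HC(R,F)$. Deleting the first two columns defines the periodicity operator $S$, of degree $-2$.

In characteristic zero the rows are exact away from the zeroth column. So the projection from $CC(R)$ to the Connes complex $C^\lambda(R)=C(R)/(1-t)$ is a quasi-isomorphism. For a homomorphism $\rho:R\to R'$ we write $CC(\rho)$ for the kernel of $CC(R)\to CC(R')$.

\begin{lemma}\label{invariance}
If $R\to R'$ induces a quasi-isomorphism on every $C_n$, then it induces one on $CC$. This is the case if it is a homotopy equivalence of the underlying complexes in $\Cc$.
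\end{lemma}

\begin{proof}
The first claim follows by filtering by the total degree in the bicomplex, a filtration which is finite in each degree. For the second, tensor products and additive functors preserve homotopy equivalences.
\end{proof}

Let $X$ be a complex in $\Tc$ with a chain endomorphism $S$ of degree $-2$. Its \emph{periodic homology} is the homology of the homotopy fiber of $1-S$ acting on $\prod_{m\geq0}X_{\bullet+2m}$. This construction preserves quasi-isomorphisms and exact sequences. For $X=CC(R)$ the operator $S$ is degreewise split surjective, so we recover the homology $HP(R,F)$ of the usual periodic complex $\varprojlim_S CC(R)$.

\begin{lemma}\label{prozero}
Suppose that for every $n$ some power $S^m:H_{n+2m}(X)\to H_n(X)$ is zero. Then the periodic homology of $X$ vanishes.
\end{lemma}

\begin{proof}
On $\prod_m H_{n+2m}(X)$ each component of $\sum_{i\geq0}S^i$ is a finite sum, and this operator is inverse to $1-S$.
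\end{proof}

\subsection{Derivations}

The last assertion of the following lemma is Goodwillie's \cite{Go} in the case of ordinary algebras. We will also need the factorization behind it.

\begin{lemma}\label{derivation}
Let $E$ be a degree zero derivation of a dg algebra $R$, commuting with the differential. Let $E_i$ be the operator on $C_n(R)$ that applies $E$ to the $i$th factor, and let $L=\sum_iE_i$. Then $E_0N$ induces a chain map $C^\lambda(R)\to(C(R),b)$, whose composite with the projection to $C^\lambda(R)$ is $L$. Consequently $SL=0$ on $HC(R,F)$.
\end{lemma}

\begin{proof}
The map is well defined since $N(1-t)=0$, and it commutes with the internal differential. Naturality of $\iota$ gives $tE_i=E_{i+1}t$, with indices modulo $n+1$. Also $E_0\delta_0=\delta_0(E_0+E_1)$, and $E_0$ commutes with $\delta_i$ for $0<i<n$. Therefore
$$bE_0-E_0b'=\delta_0tE_0-\delta_0E_1=\delta_0E_1(t-1),$$
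and so $bE_0N=E_0b'N=E_0Nb$. Next, $E_0N=\sum_it^iE_{-i}$ agrees with $L$ modulo the image of $1-t$. Thus on $HC(R,F)$ the operator $L$ factors through the homology of the zeroth column of $CC(R)$, and $S$ vanishes on that column.
\end{proof}

In particular, suppose that $R$ has an additional grading by \emph{weight}, preserved by the product and the differential. Taking $E$ to be multiplication by the weight, we see that $S$ vanishes on each positive weight component of $HC(R,F)$.

\section{Cyclic structures and 2-traces}

Here we prove the converse of the theorem of \cite{HKS}. In this section $F:\Cc\to\Tc$ is only an additive functor. The faces $\delta_0,\dots,\delta_{n-1}$ on $F(A^{\ot n+1})$ are still defined.

\begin{definition}
A natural cyclic structure on $F$ is a family of endomorphisms $\tau_n$ of $F(A^{\ot n+1})$, for all $n\geq0$ and all algebras $A$, which is natural in $A$ and satisfies \eqref{cyc} with $\delta_n=\delta_0\tau_n$.
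\end{definition}

Given objects $X_0,\dots,X_n$, let $U=U(X_0,\dots,X_n)$ be the direct sum of the words $X_{i_1}\ot\cdots\ot X_{i_r}$ with $r\geq1$ and distinct indices. Multiply words by concatenation, the product being zero if an index is repeated. This makes $U$ an algebra, functorially in the $X_i$.

Multiplying $X_i$ by $2$ is an endomorphism of $U$. It acts by $2^d$ on the part of $F(U^{\ot n+1})$ of degree $d$ in $X_i$. Hence a natural $\tau_n$ preserves the part of degree one in every $X_i$. As $U$ has no empty word, the restriction of $\tau_n$ to the summand $F(X_0\ot\cdots\ot X_n)$ is a sum of natural maps
$$\tau^\sigma:F(X_0\ot\cdots\ot X_n)\to F(X_{\sigma(0)}\ot\cdots\ot X_{\sigma(n)}),$$
indexed by the permutations $\sigma$ of $\{0,\dots,n\}$. Although $\Cc$ may have no free algebras, these maps determine $\tau_n$.

\begin{lemma}\label{components}
For every algebra $A$ and all morphisms $f_i:X_i\to A$ in $\Cc$,
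\begin{equation}\label{formula}
\tau_n\,F(f_0\ot\cdots\ot f_n)=\sum_\sigma F(f_{\sigma(0)}\ot\cdots\ot f_{\sigma(n)})\,\tau^\sigma.
\end{equation}
\end{lemma}

\begin{proof}
By naturality, \eqref{formula} holds if the $f_i$ extend to a homomorphism $U\to A$. In general, consider the matrix algebra $B=A\ot_{\mathbb Z}M_2(\mathbb Z)^{\ot n+1}$, a finite sum of copies of $A$. Write $r^{(i)}$ for a matrix $r$ placed in the $i$th factor. If $r_0,\dots,r_n$ have square zero, then the maps $f_i\ot r_i^{(i)}$ extend to a homomorphism $U\to B$, so they satisfy \eqref{formula}.

Both sides of \eqref{formula} are additive in each $f_i$, and
$$h=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}+\begin{pmatrix}0&-1\\0&0\end{pmatrix}+\begin{pmatrix}0&0\\1&0\end{pmatrix}$$
is a sum of square zero matrices. So \eqref{formula} holds for the maps $f_i\ot h^{(i)}$. These take values in the diagonal subalgebra of $B$. That subalgebra is a direct summand of $B$ in $\Cc$, so the identity already holds there. Projection to the first diagonal entry is a homomorphism to $A$ which sends $f_i\ot h^{(i)}$ to $f_i$, and the claim follows.
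\end{proof}

\begin{theorem}\label{converse}
For an additive functor $F$, formula \eqref{tau} is a bijection between the symmetric $2$-trace structures on $F$ and the natural cyclic structures on $F$.
\end{theorem}

\begin{proof}
The assignment is injective, since $\iota_{X,Y}$ is a component of $\tau_1$ for the algebra $U(X,Y)$. Now let $\tau$ be a natural cyclic structure.

Let $n\geq2$ and $1\leq i\leq n-1$. Restrict the relation $\delta_i\tau_n=\tau_{n-1}\delta_{i-1}$ for the algebra $U$ to $F(X_0\ot\cdots\ot X_n)$. On the left, the various $\tau^\sigma$ land in distinct summands of $F(U^{\ot n})$, each having the two-letter word $X_{\sigma(i)}\ot X_{\sigma(i+1)}$ in position $i$. On the right, by Lemma \ref{components}, the two-letter word is always $X_{i-1}\ot X_i$. Hence $\tau^\sigma=0$ unless $\sigma(i)=i-1$ and $\sigma(i+1)=i$. Letting $i$ vary, we find that the only surviving permutation moves the last factor to the front.

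For $n=2$ and $i=1$, the left side has no component with the two-letter word in position $0$. So the component of $\tau_1$ indexed by the identity permutation vanishes on the pair $(X_0\ot X_1,X_2)$. Taking $X_1=1$, it vanishes on every pair. Denote the remaining component of $\tau_1$ by $\iota_{X,Y}:F(X\ot Y)\to F(Y\ot X)$.

For $i=1$ and any $n\geq2$, the relation now says that the surviving component for $(X_0,\dots,X_n)$ equals the one for $(X_0\ot X_1,X_2,\dots,X_n)$. By induction it is $\iota_{X_0\ot\cdots\ot X_{n-1},X_n}$. Lemma \ref{components}, with all $f_i=\Id_A$, then gives \eqref{tau} for $n\geq1$.

It remains to check the axioms. The relation $\tau_1^2=\Id$ on $U(X,Y)$ gives $\iota_{Y,X}\iota_{X,Y}=\Id$. The relation $\delta_0\tau_2^2=\tau_1\delta_1$ on $U(X,Y,Z)$ gives the first identity of \eqref{trace}. Setting $X=Z=1$ in it yields $\iota_{1,Y}=\iota_{1,Y}\iota_{Y,1}=\Id$. This also proves \eqref{tau} for $n=0$.
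\end{proof}

\section{Monoidal categories and excision}

From now on $F$ is an additive symmetric $2$-trace. We work with algebras and traces, and deduce the other three cases at the end of the section.

\subsection{Nilpotent kernels}

We begin with a form of Goodwillie's theorem. The powers of an ideal become direct summands after passing to the bar-cobar resolution (see \cite[Chapter 2]{LV}), and the proof exploits this.

\begin{proposition}\label{nil}
Let $\rho:D\to D'$ be a homomorphism of dg algebras which, as a map of graded objects, is a projection $J\oplus D'\to D'$. Then
$$S^m:H_{n+2m}(CC(\rho))\to H_n(CC(\rho))$$
is zero in each of the following cases:
\begin{itemize}
\item[(a)] $J_0=0$ and $m=n$;
\item[(b)] the $r$-fold product $J^{\ot r}\to J$ is zero and $m=(n+1)(r-1)$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $\Cc$ has countable sums, preserved by $\ot$ and $F$. Indeed, embed $\Cc$ in the category of formal countable sums, with
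$$\Hom\Big(\bigoplus_iX_i,\bigoplus_jY_j\Big)=\prod_i\bigoplus_j\Hom(X_i,Y_j),$$
and extend $\ot$, $F$ and $\iota$ summand by summand. This does not change $CC(\rho)$.

\emph{The resolution.} Let $R(D)$ be the sum of all words
$$D\,s_1\,D\,s_2\cdots s_{l-1}\,D,\qquad l\geq1,$$
in which each separator $s_i$ is a symbol $u$ of degree $0$ or a symbol $v$ of degree $1$. Such a word stands for $D^{\ot l}$, shifted by the number of $v$'s. The product of two words is their concatenation with a $u$ in between. The differential $d$ is the sum, with Koszul signs, of the following operations: differentiate one letter; replace one $v$ by $u$; and, with an additional minus sign, delete one $v$ and multiply its two neighbors. This is the bar-cobar construction. There is a natural homomorphism $e:R(D)\to D$, which multiplies the letters if all separators are $u$ and is zero otherwise.

We check that $e$ is a homotopy equivalence of complexes in $\Cc$. The one-letter words give a chain section of $e$, so it suffices to contract $R(D)/D$. Let $h$ replace the first separator by $v$, with the Koszul sign, if it is $u$, and let $h$ be zero otherwise. This contracts the part of $d$ that preserves length. Thus $dh+hd=\Id+\nu$, where $\nu$ shortens words. The series $\sum_i(-\nu)^i$ is finite on each word, so $\Id+\nu$ is a null-homotopic automorphism, and $R(D)/D$ is contractible.

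The same applies to $D'$. By Lemma \ref{invariance} and the five lemma,
\begin{equation}\label{counit}
e:CC(R(\rho))\to CC(\rho)
\end{equation}
is a quasi-isomorphism. It commutes with $S$.

\emph{The filtration.} As a graded algebra, $R(D)=\bigoplus_{s\geq1}V^{\ot s}$, where $V$ is the sum of the words without $u$. Write $V=V'\oplus V''$, where the words of $V'$ have all their letters in $D'$ and those of $V''$ have at least one letter in $J$. Give $V'$ weight $0$ and $V''$ weight $1$. The part of $R(D)$ of positive weight is the kernel of $R(\rho)$, so it is a subcomplex. By the Leibniz rule, $d$ never lowers the weight. Its weight-preserving component defines a weight graded dg algebra $\gr R(D)$.

Let $W^p\subset CC(R(D))$ be the subcomplex of total weight at least $p$. It is preserved by $S$, and $W^1=CC(R(\rho))$. The quotient $W^p/W^{p+1}$ is the weight $p$ component of $CC(\gr R(D))$. For $p\geq1$, Lemma \ref{derivation} shows that $S$ vanishes on its homology. Hence $S$ maps $H(W^p)$ into the image of $H(W^{p+1})$. By induction, $S^m$ maps $H_{n+2m}(W^1)$ into the image of $H_n(W^{m+1})$.

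In view of \eqref{counit}, it is enough to show that $e$ vanishes on $W^{m+1}$ in degree $n$. In case (a) we have $V''_0=J_0=0$, so $W^{n+1}$ is zero in degree $n$. In case (b), $e$ maps $V''$ into the ideal $J$, so it kills the part of $R(D)$ of weight at least $r$. A summand of $CC(R(D))$ of degree $n$ has at most $n+1$ tensor factors. If its weight exceeds $(n+1)(r-1)$, then one factor has weight at least $r$, and $e$ kills the summand.
\end{proof}

\subsection{Ideals and their quotients}

We write morphisms in $\Cc$ by formulas with elements. None of these formulas permutes or repeats a variable, so they make sense in any $\Cc$.

\begin{definition}
An ideal of an algebra $A$ is an $A$-bimodule $I$ with a bimodule map $j:I\to A$ such that $j(x)y=xj(y)$. We denote this common value by $xy$; it makes $I$ an algebra. The dg algebra $A\hq I$ has $A$ in degree $0$ and $I$ in degree $1$, with differential $j$ and with product given by the algebra and bimodule structures.
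\end{definition}

Every two-sided ideal in the usual sense is an example. For ordinary algebras, $A\hq I$ was used in cyclic homology by Quillen \cite{Qu}. We need a larger version of it.

\begin{definition}
Let $D(A,I)_0=A$ and $D(A,I)_p=A^+\ot I^{\ot p}$ for $p\geq1$. Writing $a[x_1|\cdots|x_p]$ for tensors, set
\begin{align*}
a[x_1|\cdots|x_p]\cdot a'[y_1|\cdots|y_s]&=a[x_1|\cdots|x_pa'|y_1|\cdots|y_s],\\
\partial\big(a[x_1|\cdots|x_p]\big)&=aj(x_1)[x_2|\cdots|x_p]+\sum_{i=1}^{p-1}(-1)^ia[x_1|\cdots|x_ix_{i+1}|\cdots|x_p].
\end{align*}
For $p=0$ the product is $aa'[y_1|\cdots|y_s]$ and the differential is zero.
\end{definition}

The product is associative because $I$ is a right $A$-module. The map $\partial$ is the bar differential of the right $I$-module $A^+$, so $\partial^2=0$. The Leibniz rule follows from
$$j(xa')=j(x)a',\qquad x(x'a')=(xx')a',\qquad (xa')y=x(a'j(y)).$$
Thus $D(A,I)$ is a dg algebra containing $A$.

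Define $\rho:D(A,I)\to A\hq I$ to be the identity in degree $0$, the map $a[x]\mapsto ax$ in degree $1$, and zero in higher degrees. It is multiplicative by the bimodule axioms. It is a chain map because $aj(x)=j(ax)$ and $\rho\partial(a[x|y])=aj(x)y-a(xy)=0$. Regarding $I$ as an ideal of itself, we obtain a commutative diagram of dg algebras
\begin{equation}\label{diagram}
\begin{CD}
I@>>>D(I,I)@>>>I\hq I\\
@VVV@VVV@VVV\\
A@>>>D(A,I)@>{\rho}>>A\hq I.
\end{CD}
\end{equation}

\begin{lemma}\label{easy}
The complexes $CC(D(I,I))$ and $CC(I\hq I)$ are acyclic, and $\rho$ satisfies the hypotheses of Proposition \ref{nil}(a).
\end{lemma}

\begin{proof}
The complex $I\hq I$ is the cone of the identity. The complex $D(I,I)$ is contracted by $a[x_1|\cdots|x_p]\mapsto1[a|x_1|\cdots|x_p]$ for $a$ in $I$, and $1[x_1|\cdots|x_p]\mapsto0$. Now use Lemma \ref{invariance}.

For the last claim, $\rho$ is split in degree $1$ by $x\mapsto1[x]$. The complement $J_1$ is $A\ot I$, embedded by $a\ot x\mapsto a[x]-1[ax]$. Finally $J_0=0$ and $J_p=D(A,I)_p$ for $p\geq2$.
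\end{proof}

The next proposition says that excision holds for the left square of \eqref{diagram}, even before passing to the periodic theory.

\begin{proposition}\label{square}
The map
$$CC(D(I,I))/CC(I)\to CC(D(A,I))/CC(A)$$
is a quasi-isomorphism.
\end{proposition}

\begin{proof}
We may replace $CC$ by $C^\lambda$. Both filtrations used below are finite in each degree.

Let $G_A$ be the graded algebra $D(A,I)$ with the zero differential. Filter by internal degree. The graded pieces of our map are the maps $C^\lambda(G_I)_p\to C^\lambda(G_A)_p$ for $p\geq1$, where the subscript denotes internal degree. Decompose
$$G_A=G'\oplus T,\qquad G'=\bigoplus_{s\geq0}A\ot I^{\ot s},\qquad T=\bigoplus_{s\geq1}1\ot I^{\ot s}.$$
The subalgebra $T$ does not depend on $A$, and its inclusion factors as $T\to G_I\to G_A$. So it suffices to prove that
\begin{equation}\label{claim}
C^\lambda(T)_p\to C^\lambda(G_A)_p
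\end{equation}
is a quasi-isomorphism for every $p\geq1$ and every $A$, including $A=I$.

The product of $G_A$ satisfies
$$TT\subset T,\qquad G'T\subset G',\qquad TG'\subset T,\qquad G'G'\subset G'.$$
The first two products are concatenations and preserve the number $q$ of factors $G'$. The last two lower $q$ by one. Filter $C^\lambda(G_A)_p$ increasingly by $q$. The graded pieces are the components $C^\lambda(\overline G)_{p,q}$, where $\overline G$ is the algebra obtained from $G_A$ by setting right multiplication by $G'$ equal to zero. The piece with $q=0$ is $C^\lambda(T)_p$. We must show that the pieces with $q\geq1$ are acyclic.

The projection $E$ onto $G'$ is a derivation of $\overline G$, and the associated operator $L$ is multiplication by $q$. The chain map $E_0N$ of Lemma \ref{derivation} takes values in $F(Z_\bullet)$, where
$$Z_n=G'\ot\overline G^{\ot n}.$$
The inner faces preserve $Z_\bullet$. The last face vanishes on $F(Z_n)$, since it multiplies by $G'$ on the right. Thus $F(Z_\bullet)$ is a subcomplex of $(C(\overline G),b)$ on which $b=b'$. By Lemma \ref{derivation}, multiplication by $q$ on $C^\lambda(\overline G)_{p,q}$ factors through the $(p,q)$ component of $F(Z_\bullet,b')$. As $q$ is invertible in $k$, it remains to contract the $(p,q)$ component of $(Z_\bullet,b')$, which is a complex in $\Cc$.

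A summand of this component is specified by a word in the letters $A$ and $I$ that begins with $A$, together with a set of cuts dividing the word into tensor factors. There is a compulsory cut before each non-initial $A$, and an optional cut before each $I$. The differential leaves the word unchanged and removes one optional cut, with the sign $(-1)^i$ if there are $i$ cuts to its left.

Fix the word. Since $p\geq1$, it has a first letter $I$. Let $c$ be the optional cut before this letter and let $l$ be the number of cuts to the left of $c$; all of those are compulsory. Define $h$ to insert $c$ with the sign $(-1)^l$ if $c$ is absent, and to be zero if $c$ is present. If $c$ is present, then $b'h=0$ and $hb'=\Id$. If $c$ is absent, the term of $b'h$ that removes $c$ is the identity. Its other terms cancel those of $hb'$, because inserting $c$ changes the sign attached to each later cut. Hence $b'h+hb'=\Id$, which proves that \eqref{claim} is a quasi-isomorphism.
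\end{proof}

\subsection{The six-term sequence}

\begin{definition}\label{pure}
An $F$-pure extension $I\xrightarrow{j}A\xrightarrow{\pi}Q$ consists of an ideal $j$ and an algebra homomorphism $\pi$ with $\pi j=0$, such that
$$0\to F(I\ot X)\to F(A\ot X)\to F(Q\ot X)\to0$$
is exact whenever $X$ is a finite, possibly empty, tensor product of copies of $I$, $A$ and $Q$.
\end{definition}

An extension that is split exact in $\Cc$ is $F$-pure for every $F$; the splitting need not be multiplicative. If $\Cc$ is abelian and $\ot$ and $F$ are exact, then every extension is $F$-pure.

\begin{theorem}\label{main}
Let $F$ be an additive symmetric $2$-trace on $\Cc$, and let $I$ be an ideal of an algebra $A$ in $\Cc$.
\begin{enumerate}
\item There is a natural $2$-periodic exact sequence
$$\cdots\to HP_n(I,F)\to HP_n(A,F)\to HP_n(A\hq I,F)\to HP_{n-1}(I,F)\to\cdots.$$
\item Let $I\to A\xrightarrow{\pi}Q$ be an $F$-pure extension. Then $HP(A\hq I,F)\simeq HP(Q,F)$, so that
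$$\begin{CD}
HP_0(I,F)@>>>HP_0(A,F)@>>>HP_0(Q,F)\\
@AAA@.@VVV\\
HP_1(Q,F)@<<<HP_1(A,F)@<<<HP_1(I,F)
\end{CD}$$
is exact. Moreover $CC(I)$ embeds in $CC(\pi)$, and for $K=CC(\pi)/CC(I)$ the map
$$S^n:H_{3n}(K)\to H_n(K)$$
is zero for every $n\geq0$.
\item If some iterated product $I^{\ot r}\to I$ is zero, then $HP(I,F)=0$. An $F$-pure extension by such an ideal therefore induces $HP(A,F)\simeq HP(Q,F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply $CC$ to \eqref{diagram} and take the cones of the three vertical maps. We obtain chain maps $Y_1\to Y_2\to Y_3$ commuting with $S$. By Proposition \ref{square} the first one is a quasi-isomorphism. By Lemma \ref{easy}, so are the inclusions $CC(D(A,I))\to Y_2$ and $CC(A\hq I)\to Y_3$. Since $\rho$ induces a surjection on $CC$, we get isomorphisms
\begin{equation}\label{defect}
H_{n+1}(\Cone(Y_1\to Y_3))\simeq H_{n+1}(\Cone(Y_2\to Y_3))\simeq H_n(CC(\rho))
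\end{equation}
compatible with $S$. By Proposition \ref{nil}(a) and Lemma \ref{prozero}, $Y_1\to Y_3$ is an isomorphism on periodic homology. So the periodic homology of $Y_1=\Cone(CC(I)\to CC(A))$ is $HP(A\hq I,F)$. This proves (1).

For (2), use $\iota$ to rotate the sequences of Definition \ref{pure}. We find that
\begin{equation}\label{rotated}
0\to F(X\ot I\ot X')\to F(X\ot A\ot X')\to F(X\ot Q\ot X')\to0
\end{equation}
is exact for all tensor products $X,X'$ of copies of $I$, $A$ and $Q$. Changing one factor at a time shows that $CC(I)\to CC(A)$ is a monomorphism and $CC(A)\to CC(Q)$ is an epimorphism. Their composite is zero.

Similarly, $C_n(A\hq I)\to C_n(Q)$ is the composite of the maps
$$F\big(Q^{\ot i}\ot(A\hq I)\ot(A\hq I)^{\ot n-i}\big)\to F\big(Q^{\ot i}\ot Q\ot(A\hq I)^{\ot n-i}\big).$$
Filter the cone of such a map by the degree in the last $n-i$ factors. The filtration is finite, and its quotients are, up to shifts and signs, finite sums of sequences \eqref{rotated}. So these maps are quasi-isomorphisms. By Lemma \ref{invariance}, so is $CC(A\hq I)\to CC(Q)$, and this gives the hexagon.

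The map $Y_3\to CC(Q)$ is then also a quasi-isomorphism. Therefore $\Cone(Y_1\to Y_3)$ is quasi-isomorphic to the total complex of $CC(I)\to CC(A)\to CC(Q)$, whose homology in degree $n+1$ is $H_n(K)$. By \eqref{defect} we have $H_n(K)\simeq H_n(CC(\rho))$ compatibly with $S$, and the bound follows from Proposition \ref{nil}(a).

For (3), apply Proposition \ref{nil}(b) to $I\to0$, and then Lemma \ref{prozero}.
\end{proof}

\subsubsection{Contratraces and coalgebras.}

Reversing arrows as in \cite{HKS} gives the remaining cases. A contratrace evaluated on algebras is the case of the pair $(\Cc,\vect_{op})$. A trace evaluated on coalgebras is the case $(\Cc_{op},\vect_{op})$, and a contratrace evaluated on coalgebras is the case $(\Cc_{op},\vect)$. Our assumptions on $\Cc$ are self-dual, so \emph{Theorems \ref{converse} and \ref{main} hold for all four theories}. For coalgebras, an extension is a sequence $C'\to C\to C/C'$ with $C'$ a subcoalgebra, and $C/C'$ plays the role of the ideal. When $\Tc=\vect_{op}$, products in $\Tc$ are direct sums of vector spaces, so $HP$ is the usual periodic cyclic cohomology.

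\begin{remark}
Let $F$ be a contratrace and consider an $F$-pure extension of algebras. The obstruction to lifting $\varphi\in HC^n(I,F)$ to the relative cohomology of $\pi$ lies in $H^{n+1}(K)$, and is killed by $S^{n+1}$. Thus $S^{n+1}\varphi$ lifts, and the periodic boundary of $\varphi$ is represented in $HC^{3n+3}(Q,F)$. For ordinary algebras, estimates of this kind are due to Puschnigg \cite{Pu} and Meyer \cite{Me}. Here the bound is independent of $\Cc$ and $F$.
\end{remark}

\section{Modules and comodules over a Hopf algebra}

We now specialize to the category of left modules, or of right comodules, over a Hopf algebra $H$ with invertible antipode.

\subsection{The Hopf cyclic theories}

On modules, \cite[Section 4]{HKS} constructs the symmetric $2$-trace $\Hom_H(1,M\ot-)$ for a $1$-stable $M\in\mathcal{YD}_1$. It also constructs the symmetric $2$-contratrace $\Hom_H(M\ot-,1)$ for a stable anti-Yetter-Drinfeld module $M$. The theories of \cite{HKRS} for module coalgebras and comodule algebras use the functors $M\ot_H-$, $\Hom^H(-,M)$ and $-\,\square_H\,M$, with $M$ a stable anti-Yetter-Drinfeld module of the appropriate handedness. All these functors are additive. Their cyclic operators are natural and do not involve the (co)unit of the (co)algebra, so by Theorem \ref{converse} they come from symmetric $2$-(contra)traces.

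\begin{corollary}\label{hopf}
Let $F$ be an additive symmetric $2$-trace or $2$-contratrace on $H$-modules or $H$-comodules. An extension of algebras or of coalgebras in this category induces a six-term exact sequence in periodic (co)homology with coefficients in $F$ under either of the following conditions:
\begin{itemize}
\item the underlying sequence of (co)modules splits, for instance because its last term is projective, its first term is injective, or the category is semisimple;
\item the functor $F$ is exact.
\end{itemize}
\end{corollary}

\begin{proof}
The tensor product is exact, so in both cases the extension is $F$-pure. Apply Theorem \ref{main}(2).
\end{proof}

For example, let $C'\subset C$ be module coalgebras with $C/C'$ projective over $H$. Then periodic Hopf cyclic cohomology has a six-term sequence for $C'\to C\to C/C'$, with any stable anti-Yetter-Drinfeld module $M$ as coefficients. The non-periodic results of \cite[Section 4]{KK} assume in addition H-counitality, projectivity of $C$, and finite projective dimension of $M$.

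\subsection{The derived theory}

Let $F$ be a left exact symmetric $2$-contratrace on $H$-modules. Shapiro \cite{Sh} extends $F$ to contratraces $F_A$ on the bimodules over unital module algebras $A$, with compatible natural isomorphisms
$$F_A(X\ot_BX')\simeq F_B(X'\ot_AX).$$
His derived cyclic cohomology of $A$ is computed by $F_A(P^{\ot_A\bullet+1})$, where $P=A\ot H\ot A$. The $i$th coface applies $a\ot h\ot a'\mapsto\varepsilon(h)aa'$ to the $i$th factor $P$, and the cyclic operator rotates these factors.

Write $P=X\ot X'$, with $X=A\ot H$ a left $A$-module and $X'=A$ a right $A$-module, so that $X'\ot_AX=A\ot H$. Rotating the last $X'$ to the front identifies $F_A(P^{\ot_An+1})$ with $F((A\ot H)^{\ot n+1})$. By naturality, the $i$th coface becomes the one induced by multiplying the cyclically adjacent factors $i$ and $i+1$ according to
$$(a\ot h)(a'\ot h')=\varepsilon(h)\,aa'\ot h'.$$
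So the derived theory of $A$ is the underived theory of the non-unital module algebra $A\ot H$. We write $HP_{\mathrm{der}}(A,F)=HP(A\ot H,F)$, and use this formula for non-unital $A$ as well.

\begin{corollary}\label{derived}
Every extension $0\to I\to A\to Q\to0$ of $H$-module algebras induces a six-term exact sequence in $HP_{\mathrm{der}}(-,F)$. If $I$ is nilpotent, then $HP_{\mathrm{der}}(Q,F)\simeq HP_{\mathrm{der}}(A,F)$.
\end{corollary}

\begin{proof}
Since the antipode is invertible, $q\ot h\mapsto h^{(1)}q\ot h^{(2)}$ is an isomorphism from a free module onto $Q\ot H$ with the diagonal action. Hence the extension $I\ot H\to A\ot H\to Q\ot H$ splits over $H$. If $I$ is nilpotent, so is $I\ot H$. Apply Theorem \ref{main}.
\end{proof}

\subsection{The role of the hypotheses}

\begin{example}\label{nonpure}
Purity cannot be dropped from Theorem \ref{main}(2). Let $H=k[x]$ with $x$ primitive, and let $F=\Hom_H(1,-)=\ker x$, with $\iota$ induced by the flip. Let $A$ have basis $e,f$, with
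$$e^2=e,\quad ef=f,\quad fe=f^2=0,\qquad x\cdot e=f,\quad x\cdot f=0.$$
This is a module algebra, and $I=kf$ is a square zero ideal with quotient $k$. Thus $HP(I,F)=0$, while $HP_0(k,F)=k$.

Grade $A^{\ot n+1}$ by the number $w$ of letters $f$. The faces and the cyclic operators preserve $w$. The element $x$ acts as the raising operator of $\mathfrak{sl}_2$ on a tensor power of the standard representation. Highest weights are non-negative, so its kernel is concentrated in
$$(n+1)/2\leq w\leq n+1.$$
The Connes complex shows that the same is true of $HC_n(A,F)$. Since $S$ preserves $w$, the map $S^m:HC_{n+2m}(A,F)\to HC_n(A,F)$ vanishes when $2m>n+1$. Hence $HP(A,F)=0$, and there is no exact hexagon.

As $x$ acts nilpotently, $A$ is also a comodule algebra over the coordinate ring of the additive group, and $F$ becomes the functor of coinvariants. Taking linear duals gives a module coalgebra with the trace $k\ot_H-$. So unrestricted excision fails for comodule algebras and for module coalgebras too, already with trivial coefficients.
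\end{example}

\begin{example}
Characteristic zero is needed. Let $k$ have characteristic $p$, let $\Cc=\vect$ and $F=\Id$, and let $A=ky\oplus kz$ have zero product, with $I=ky$. The vertical differentials of the cyclic bicomplex vanish. The rotations of $(y\ot z)^{\ot p}$ span a representation of $\mathbb Z/2p$ induced from the trivial representation of $\mathbb Z/p$. It contributes the nonzero Tate homology of $\mathbb Z/p$ to $HP(A,F)$, outside the summands $HP(ky,F)$ and $HP(kz,F)$.
\end{example}

\begin{example}
Additivity is needed. On $\vect$ let $F(V)=V\ot V$, with $\iota$ obtained by applying $F$ to the flip. Then $HP(A,F)$ is the ordinary periodic cyclic homology of $A\ot A$. For the split extension $k\to k\times k\to k$ the even groups have dimensions $1$, $4$ and $1$, so the sequence is not exact.
\end{example}

To sum up, in characteristic zero an additive functor produces cyclic objects naturally from all algebras exactly when it is a symmetric $2$-trace. Every theory obtained in this way satisfies excision with respect to the quotient $A\hq I$. Any failure of excision for the ordinary quotient $Q$ is thus the failure of the single map $HP(A\hq I,F)\to HP(Q,F)$ to be an isomorphism.

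\begin{thebibliography}{99}

\bibitem{CV} G. Corti\~nas and C. Valqui, \emph{Excision in bivariant periodic cyclic cohomology: a categorical approach}, arXiv:math/0207178.

\bibitem{CQ} J. Cuntz and D. Quillen, \emph{Excision in bivariant periodic cyclic cohomology}, Invent. Math. 127 (1997), 67--98.

\bibitem{Dr} V. Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004), 643--691.

\bibitem{Go} T. Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology 24 (1985), 187--215.

\bibitem{HKRS} P. M. Hajac, M. Khalkhali, B. Rangipour and Y. Sommerh\"auser, \emph{Hopf-cyclic homology and cohomology with coefficients}, arXiv:math/0306288.

\bibitem{HKS} M. Hassanzadeh, M. Khalkhali and I. Shapiro, \emph{Monoidal categories, 2-traces, and cyclic cohomology}, arXiv:1602.05441.

\bibitem{HKR} M. Hassanzadeh, D. Kucerovsky and B. Rangipour, \emph{Generalized coefficients for Hopf cyclic cohomology}, SIGMA 10 (2014), 093.

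\bibitem{Ka} D. Kaledin, \emph{Trace theories and localization}, arXiv:1308.3743.

\bibitem{KK} A. Kaygun and M. Khalkhali, \emph{Excision in Hopf cyclic homology}, arXiv:math/0511026.

\bibitem{LT} M. Land and G. Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. 190 (2019), 877--930; arXiv:1808.05559.

\bibitem{Lo} J.-L. Loday, \emph{Cyclic homology}, second edition, Springer, 1998.

\bibitem{LV} J.-L. Loday and B. Vallette, \emph{Algebraic operads}, Springer, 2012.

\bibitem{Me} R. Meyer, \emph{Analytic cyclic cohomology}, arXiv:math/9906205.

\bibitem{PS} K. Ponto and M. Shulman, \emph{Shadows and traces in bicategories}, J. Homotopy Relat. Struct. 8 (2013), 151--200.

\bibitem{Pu} M. Puschnigg, \emph{Excision in cyclic homology theories}, Invent. Math. 143 (2001), 249--323.

\bibitem{Qu} D. Quillen, \emph{Cyclic homology and algebra extensions}, K-Theory 3 (1989), 205--246.

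\bibitem{Sh} I. Shapiro, \emph{Some invariance properties of cyclic cohomology with coefficients}, arXiv:1611.01425.

\bibitem{Vo} C. Voigt, \emph{Equivariant cyclic homology for quantum groups}, arXiv:math/0601725.

\bibitem{Wo} M. Wodzicki, \emph{Excision in cyclic homology and in rational algebraic $K$-theory}, Ann. of Math. 129 (1989), 591--639.

\end{thebibliography}

\end{document}
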